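\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\efxwc}{\mathrm{EFX}_{\mathrm{WC}}}
\newcommand{\eflwc}{\mathrm{EFL}_{\mathrm{WC}}}
\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\wc}{\mathrm{WC}}
\newcommand{\types}{\mathcal{T}}
\newcommand{\items}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}

\title{Maximin Share Guarantees for Goods with Copies via Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the allocation of indivisible goods with copies, where no agent may
hold two copies of one good. Gafni, Huang, Lavi and Talgam-Cohen proved that in
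this model every allocation that is EFX \emph{without commons} ($\efxwc$) gives
each agent at least $\frac{4}{11}$ of her maximin share. We give a short,
self-contained proof of this theorem, which assigns a weight to each good and
applies the pigeonhole principle once. The same argument yields their
$\frac13$ guarantee for $\eflwc$. With finer weights it raises $\frac{4}{11}$
to $\frac{10}{27}$, and we show that this constant is the best possible.
\end{abstract}

\section{Introduction}

This work concerns the relation between two ways of judging an allocation of
indivisible goods. In the first, an agent compares her bundle with those of her
peers. In the second, she compares it with her \emph{maximin share} (MMS), the
best value she can secure by dividing the goods herself and choosing
last~\cite{Budish}.

\medskip\noindent\textbf{Goods with copies.}
Gafni, Huang, Lavi and Talgam-Cohen~\cite{GHLT} study goods that come in
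several copies, with at most one copy per agent, such as seats in a course.
They introduce $\efxwc$: two agents first set aside the goods that both hold,
and any remaining envy must vanish on removal of any one good from the envied
bundle. Two main results support this notion. It is preserved by a duality
between goods and chores, and it implies $\frac{4}{11}$-MMS.

\medskip\noindent\textbf{The existing proofs.}
The duality follows from a set identity, and its proof takes a few lines. The
$\frac{4}{11}$ theorem \cite[Theorem~4]{GHLT} is the harder result, and is our
subject. Its proof, which generalizes that of Amanatidis, Birmpas and
Markakis~\cite{ABM}, sorts the agents into three classes and the goods into
three corresponding sets. It then deletes two kinds of bundles from a maximin
allocation, shows that some bundle survives, derives two inequalities for the
number of survivors, and combines them to bound an average. We know of no other
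proof for goods with copies. \emph{Our goal is to reach the same conclusion
without the deletions and the counting.}

\subsection{Our Results}

\noindent\textbf{Main result.}
Section~\ref{sec:main} proves the $\frac{4}{11}$ theorem for any number of
agents, any numbers of copies and all nonnegative additive valuations. We fix
an agent and choose weights under which every allocated bundle weighs at most
$6$, while her own weighs nothing. Every other allocation must then contain a
bundle that weighs less than $6$, and such a bundle cannot be worth much. The
proof uses no earlier result.

\medskip\noindent\textbf{Other weights.}
Section~\ref{sec:other} changes the weights and keeps the argument. One choice
gives the $\frac13$-MMS guarantee for $\eflwc$ \cite[Theorem~5]{GHLT}. Another
gives $\frac{10}{27}$-MMS for $\efxwc$, and we match this with an example. This
closes the gap between $\frac{4}{11}$ and the upper bound $\frac25$
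of~\cite{GHLT}. The main proof does not depend on these additions.

\medskip\noindent\textbf{Duality.}
For completeness, Section~\ref{sec:dual} states and proves the two duality
meta-theorems of~\cite{GHLT}. These proofs are essentially the original ones,
and we claim no simplification of them.

\subsection{Additional Related Literature}

\noindent\textbf{Envy and shares.}
Without copies, Amanatidis et al.~\cite{ABM} show that EFX implies
$\frac47$-MMS, and Qin~\cite{Qin} shows that the exact factor is
$\frac{10}{17}$. EFL is due to Barman et al.~\cite{BBKN}. The elementary bounds
that we use for bundles of one, two, and at least three goods already appear
in~\cite{ABM,GHLT}. Our weights replace the rest of those proofs.

\medskip\noindent\textbf{Weighting arguments.}
Weight functions are a classical tool in bin packing~\cite{JDUGG}. Chen,
Epstein, Kleiman and van Stee~\cite{CEKS} use one to prove that the price of
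anarchy of machine covering is $\frac{17}{10}$, and Qin~\cite{Qin} carries
their function over to EFX. These two works are the closest to ours in method.
Hosseini and Pathak~\cite{HP} also use weights, in relating EF1 to ordinal
maximin shares.

The proof in~\cite{Qin} first deletes agents who hold single goods. It then
analyzes a piecewise rational function in two lemmas, one of which needs a
concave minimization. Our main proof needs only a truncation of the values. It
avoids deletions by giving a large good the weight of a full bundle, and it
handles copies by giving the agent's own goods weight zero. For the sharp bound
we owe more to earlier work: the number $17$ in $27=10+17$ and the recursive
pattern of Example~\ref{ex:tight} come from~\cite{CEKS} (see also~\cite{Qin}),
and our finer weight is a rescaled inverse of the First Fit weight
of~\cite{JDUGG}.

\section{Preliminaries}

\noindent\textbf{The model.}
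There are $n$ agents and a finite set $\types$ of item types. The item set
$\items$ contains $k_t\le n$ copies of each $t\in\types$. An (exclusive)
\emph{allocation} is a tuple $\bA=(A_1,\dots,A_n)$ of subsets of $\types$ in
which each type $t$ appears exactly $k_t$ times. Agent $i$ has an additive
valuation $v_i$. Except in Section~\ref{sec:dual}, all items are goods, so
$v_i\ge0$. Weights are also additive: $w(S)=\sum_{g\in S}w(g)$.

\begin{definition}
The \textbf{maximin share} of agent $i$ is
$\mms_i=\max_{\bB}\min_j v_i(B_j)$, where $\bB$ ranges over all allocations.
An allocation $\bA$ is:
\begin{itemize}
\item \textbf{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\,\mms_i$ for every $i$;
\item $\efxwc$ if for all $i,j$, with $D=A_j\setminus A_i$, every $g\in D$
satisfies $v_i(D\setminus\{g\})\le v_i(A_i\setminus A_j)$;
\item $\eflwc$ if for all $i,j$, with $D=A_j\setminus A_i$, either $|D|\le1$ or
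some $g\in D$ satisfies
$\max\{v_i(D\setminus\{g\}),v_i(g)\}\le v_i(A_i\setminus A_j)$.
\end{itemize}
\end{definition}

In proving an MMS guarantee we fix an agent $i$ and write $v=v_i$. There is
nothing to prove if $\mms_i=0$. Otherwise we may scale $v$ so that $\mms_i$ is
any convenient positive number.

\section{MMS Approximation for Goods with Copies}\label{sec:main}

We start with the pigeonhole step.

\begin{lemma}\label{lem:light}
Let $\bA$ be an allocation and let $W>0$. Suppose that
$w:\types\to\mathbb{R}_{\ge0}$ vanishes on $A_i$ and that $w(A_j)\le W$ for all
$j$. Then some $S\subseteq\types\setminus A_i$ satisfies
\[
w(S)<W\qquad\text{and}\qquad \mms_i\le v(A_i)+v(S).
\]
\end{lemma}

\begin{proof}
Let $\bB$ be an allocation attaining $\mms_i$. It has the same total weight as
$\bA$, which is at most $(n-1)W$, so some $B_j$ weighs less than $W$. Take
$S=B_j\setminus A_i$. Since $B_j$ holds at most one copy of each good of $A_i$,
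we have $\mms_i\le v(B_j)\le v(A_i)+v(S)$.
\end{proof}

\begin{theorem}[Gafni et al.~\cite{GHLT}]\label{thm:main}
For goods with copies, every $\efxwc$ allocation is $\frac{4}{11}$-MMS.
\end{theorem}

\begin{proof}
Scale so that $\mms_i=11$, and suppose that $v(A_i)\le4$. Give the goods of
$A_i$ weight $0$, and give every other good the weight
\[
w(g)=\begin{cases}
\min\{v(g),3\} & \text{if } v(g)\le4,\\
6 & \text{if } v(g)>4.
\end{cases}
\]

\emph{Every $A_j$ weighs at most $6$.} Only $D=A_j\setminus A_i$ carries
weight, and the claim is clear if $|D|\le1$. Otherwise, $\efxwc$ says that
removing any good from $D$ leaves value at most $4$, so in particular each good
of $D$ is worth at most $4$. If $|D|=2$, then $w(D)\le3+3$. If $|D|\ge3$,
removing the least valuable good leaves at least $\frac23v(D)$, so
$w(D)\le v(D)\le6$.

\emph{The light set is worth less than $7$.} Let $S$ be given by
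Lemma~\ref{lem:light} with $W=6$. As $w(S)<6$, the set $S$ has no good worth
more than $4$ and at most one good worth more than $3$. Thus
$v(S)\le w(S)+1<7$, and $\mms_i<4+7=11$, a contradiction.
\end{proof}

\begin{remark}
The weights record how much room a good takes up in a fair bundle. A good worth
more than $4$ can only occur alone in $D$, so it is charged all of $W$. Any
other good may occur in a pair, so it is charged at most half of $W$.
\end{remark}

\section{Extending the Weighting Argument}\label{sec:other}

\subsection{$\eflwc$}

Here the values of the small goods need not be truncated at all.

\begin{theorem}[Gafni et al.~\cite{GHLT}]\label{thm:efl}
For goods with copies, every $\eflwc$ allocation is $\frac13$-MMS.
\end{theorem}

\begin{proof}
Scale so that $\mms_i=3$, and suppose that $v(A_i)\le1$. Let $w$ vanish on
$A_i$. For other goods, put $w(g)=v(g)$ if $v(g)\le1$ and $w(g)=2$ otherwise.
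A set $D=A_j\setminus A_i$ either has at most one good or splits into two parts
worth at most $1$ each. In both cases $w(D)\le2$. The set $S$ of
Lemma~\ref{lem:light}, with $W=2$, has no good worth more than $1$. Hence
$v(S)=w(S)<2$ and $\mms_i<3$, a contradiction.
\end{proof}

\subsection{A Tight Bound for $\efxwc$}

We first show that no guarantee above $\frac{10}{27}$ is possible. The example
modifies the recursive construction of~\cite{CEKS} so that $k-1$ bundles can be
regrouped into $k$. It then adds two goods $x$ and $H$ with many copies, as in
the $\frac25$ example of~\cite{GHLT}.

\begin{example}[$\efxwc$ guarantees at most $\frac{10}{27}$-MMS]\label{ex:tight}
Fix $L\ge1$, and put $k=8\cdot10^L-2$ and $\delta_r=2/4^r$ for $0\le r\le L$.
Table~\ref{tab:tight} lists
\[
2(10^L-1)+2\cdot10^L+k/2=k-1
\]
bundles of distinct single-copy goods, described by their values to agent~1.
Removing a least valuable good from any of these bundles leaves value exactly
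$10$. For the second row this is because $\delta_r=4\delta_{r+1}$.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Values in the bundle & Number of bundles\\
\midrule
$5+\delta_r,\ 5-\delta_r,\ 5-\delta_r$ & $6\cdot10^r$, for each $0\le r<L$\\
$2+\delta_r$ and five goods of value $2-\delta_{r+1}$
  & $12\cdot10^r$, for each $0\le r<L$\\
$5,\ 5,\ 5$ & $2\cdot10^L$\\
$10,\ 10$ & $k/2$\\
\bottomrule
\end{tabular}
\caption{The single-copy goods of Example~\ref{ex:tight}.}
\label{tab:tight}
\end{table}

Add $k$ copies of a good $x$ with $v_1(x)=10$, and $k-1$ copies of a good $H$
with $v_1(H)=27$. There are $n=2k-1$ agents. Agent~1 receives $\{x\}$, another
$k-1$ agents receive $\{x,H\}$, and the remaining $k-1$ receive the bundles in
the table. Each agent other than~1 values the goods in her own bundle at $1$
and all others at $0$, and so envies nobody. For agent~1, a bundle $\{x,H\}$
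becomes a singleton once $x$ is set aside, and the other bundles were checked
above. The allocation is therefore $\efxwc$.

The goods in the first three rows of the table can be regrouped into
\begin{itemize}
\item $6$ single goods of value $5+\delta_0=7$;
\item $6\cdot10^r$ pairs $\{5+\delta_r,\,2-\delta_r\}$, for each $1\le r<L$;
\item $12\cdot10^r$ pairs $\{5-\delta_r,\,2+\delta_r\}$, for each $0\le r<L$;
\item $6\cdot10^L$ pairs $\{5,\,2-\delta_L\}$.
\end{itemize}
These are $2(10^L-1)+6\cdot10^L=k$ groups, each worth at least $7-\delta_L$.
Add to each group a copy of $x$ and one of the $k$ goods from the last row, and
let each copy of $H$ form its own bundle. This is an allocation into $n$
bundles, so $\mms_1\ge27-\delta_L$. Agent~1 has value $10$, and $\delta_L\to0$
as $L\to\infty$.
\end{example}

The matching guarantee follows the same two steps as Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tight}
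For goods with copies, every $\efxwc$ allocation is $\frac{10}{27}$-MMS.
\end{theorem}

\begin{proof}
Scale so that $\mms_i=27$, and suppose that $v(A_i)\le10$. Give the goods of
$A_i$ weight $0$. For every other good define a discount $d(g)$ and a weight
$w(g)$ by
\[
d(g)=\begin{cases}
0 & \text{if } v(g)\le2,\\
\frac{v(g)-2}{3} & \text{if } 2<v(g)\le5,\\
1 & \text{if } v(g)>5,
\end{cases}
\qquad
w(g)=\begin{cases}
\min\{v(g)-d(g),\,6\} & \text{if } v(g)\le10,\\
12 & \text{if } v(g)>10.
\end{cases}
\]

\emph{Every $A_j$ weighs at most $12$.} Let $D=A_j\setminus A_i$. The claim is
clear if $|D|\le1$. Otherwise each good of $D$ is worth at most $10$, which
settles the case $|D|=2$. Let $|D|\ge3$, and let $m$ be the least value of a
good in $D$. By $\efxwc$ we have $2m\le v(D)-m\le10$. Thus $m\le5$, and each
good of $D$ has discount at least $(m-2)/3$. The discounts in $D$ are
nonnegative and there are at least three of them, so
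\[
w(D)\le v(D)-(m-2)\le12.
\]

\emph{The light set is worth less than $17$.} Let $S$ be given by
Lemma~\ref{lem:light} with $W=12$. Its goods are worth at most $10$ and weigh
at most $6$. A good $g\in S$ of weight less than $6$ has $v(g)=w(g)+d(g)$, and
solving for the discount gives
\begin{equation}\label{eq:discount}
d(g)=0\ \text{ if } w(g)\le2,\qquad
d(g)=\min\Bigl\{\frac{w(g)-2}{2},\,1\Bigr\}\ \text{ if } w(g)>2.
\end{equation}
In particular $d(g)\le w(g)/4$. So if no good of $S$ weighs $6$, then
$v(S)\le\frac54w(S)<15$.

Otherwise, remove a good of weight $6$ from $S$, leaving a set $R$ with
$w(R)<6$. The discounts in $R$ sum to at most $1$. This is clear if at most one
of them is positive. If two or more are positive, then by~\eqref{eq:discount}
their sum is at most $(w(R)-4)/2<1$. Hence $v(R)<7$ and $v(S)<10+7$.

In both cases $\mms_i<10+17=27$, a contradiction.
\end{proof}

\section{Duality between Goods and Chores}\label{sec:dual}

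We now allow negative values and recall the duality of~\cite{GHLT}. Write
$X^\circ=\types\setminus X$, and let $\items^\circ$ contain $n-k_t$ copies of
each type $t$. Taking complements of all bundles is a bijection
$\bA\mapsto\bA^\circ$ from allocations of $\items$ to allocations of
$\items^\circ$.

A \emph{comparison criterion} is a predicate $f(v,X,Y)$, and $\bA$ is
\emph{$f$-fair} if $f(v_i,A_i,A_j)$ holds for all $i,j$. Its versions for
chores and without commons are $f^c(v,X,Y)=f(-v,Y,X)$ and
$f_{\wc}(v,X,Y)=f(v,X\setminus Y,Y\setminus X)$.

A \emph{share} is a real function $s(v,\items,n)$, and $\bA$ is
\emph{$s$-share fair} if $v_i(A_i)\ge s(v_i,\items,n)$ for all $i$. The share
is \emph{linear} if $s(v,\items,n)=s(v',\items',n)+\Delta$ whenever there is a
bijection $\bA\mapsto\bA'$ between the allocations of $\items$ and of $\items'$
with $v(A_j)=v'(A'_j)+\Delta$ for all $\bA$ and $j$.

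\begin{theorem}[{Gafni et al.~\cite[Theorems~2 and~3]{GHLT}}]
Let $f$ be a comparison criterion and $s$ a linear share. An allocation $\bA$
is $f_{\wc}$-fair (respectively, $s$-share fair) for the valuations $v_i$ if
and only if $\bA^\circ$ is $(f^c)_{\wc}$-fair (respectively, $s$-share fair)
for the valuations $-v_i$.
\end{theorem}

\begin{proof}
Since $X^\circ\setminus Y^\circ=Y\setminus X$, for any valuation $v$ we have
\[
(f^c)_{\wc}(-v,X^\circ,Y^\circ)=f^c(-v,Y\setminus X,X\setminus Y)
=f_{\wc}(v,X,Y).
\]
For shares, additivity gives $v(X)=(-v)(X^\circ)+v(\types)$. By linearity,
passing to the dual lowers both agent $i$'s value and her share by
$v_i(\types)$.
\end{proof}

\section{Discussion}

Our proofs also show what is lost by setting common goods aside. Suppose that
an allocation is EFX in the ordinary sense, that is,
$v_i(A_j\setminus\{g\})\le v_i(A_i)$ for all $i,j$ and all $g\in A_j$. We can
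then weigh the goods of $A_i$ by the same formula as the other goods, and run
the first step with $D=A_j$. Agent $i$'s bundle still weighs less than $W$, so
a maximin allocation contains a bundle of weight less than $W$. The second step
now bounds the value of that entire bundle, and the term $v(A_i)$ in
Lemma~\ref{lem:light} disappears. The weights of Theorems~\ref{thm:main}
and~\ref{thm:tight} thus recover the factors $\frac47$ of~\cite{ABM} and
$\frac{10}{17}$ of~\cite{Qin}.

All of these guarantees are conditional on having a fair allocation. He and
Tao~\cite{HT} show that EFX allocations of additive chores may fail to exist,
so by duality the same is true of $\efxwc$ allocations of goods with copies.
Finally, Example~\ref{ex:tight} needs the number of agents to grow. It would be
interesting to find the exact guarantee of $\efxwc$ for each fixed $n$.

\end{document}
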